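\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Mon}{Mon}

\title[A stable $g$-theorem]{Almost simplicial polytopes: the stable $g$-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polytope $P$ is almost simplicial if all of its facets, except possibly one facet $F$, are simplices. We determine exactly which pairs of polynomials occur as $(g(P),g(F))$: they are the pairs formed by the Hilbert series of an Artinian standard graded algebra and of a quotient of it by linear forms. Each such pair occurs in every dimension above a bound that is polynomial in its bit length. This characterizes the first $k$ face numbers of almost simplicial $d$-polytopes on $n$ vertices, jointly with those of $F$, whenever $d\ge 14k^5\log_2 n$, and solves in this range a problem of Nevo, Pineda-Villavicencio, Ugon and Yost.
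\end{abstract}
\maketitle

\section{Introduction}

The face numbers of simplicial polytopes are described by the $g$-theorem, which McMullen \cite{McM71} conjectured and Billera and Lee \cite{BL} and Stanley \cite{Sta} proved. For a $d$-polytope $P$ with $f_i(P)$ faces of dimension $i$, put
\[G(P)=\sum_{i=0}^d f_{i-1}(P)\,t^i(1-t)^{d+1-i},\]
and let $g(P)=\sum_i g_i(P)t^i$ be the part of $G(P)$ of degree at most $d/2$. A \emph{multicomplex} is a set $M$ of monomials that is closed under taking divisors. We write $H(M)=\sum_{u\in M}t^{\deg u}$.

\begin{theorem}[Classical $g$-theorem]
A polynomial equals $g(P)$ for some simplicial polytope $P$ if and only if it equals $H(M)$ for some finite nonempty multicomplex $M$. If it has degree $k$, then it occurs in every dimension $d\ge 2k$.
\end{theorem}

Nevo, Pineda-Villavicencio, Ugon and Yost \cite{NPUY} call $(P,F)$ an \emph{ASP-pair}, and $P$ an \emph{almost simplicial polytope} (ASP), if $F$ is a facet of $P$ and every other facet is a simplex. We always assume $\dim P\ge3$. Let $\Pl(d,n,s)$ be the family of such $d$-polytopes with $n$ vertices, $d+s$ of which lie in $F$. In \cite{NPUY} the minimum and maximum of each face number over $\Pl(d,n,s)$ are found, and the problem of characterizing the pairs of $f$-vectors $(f(P),f(F))$ is posed. Given $d$, this pair carries the same information as $(g(P),g(F))$; see Section~\ref{sec:prelim}.

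Say that $(g,a)$ is an \emph{induced pair} if $g=H(M)$ and $a=H(M|_X)$, where $M$ is a finite nonempty multicomplex, $X$ is a subset of its variables, and $M|_X$ is the set of monomials of $M$ that involve only variables from $X$. Equivalently, $g$ is the Hilbert series of an Artinian standard graded algebra and $a$ is that of a quotient of it by linear forms. Our main result is the following.

\begin{theorem}[Stable $g$-theorem for ASP]\label{thm:main}
A pair of polynomials $(g,a)$ equals $(g(P),g(F))$ for some ASP-pair $(P,F)$ if and only if it is an induced pair.

Further, let $(g,a)$ be an induced pair of degree at most $k$, where $k\ge1$, and put $\beta=\sum_{i=2}^k\log_2(1+g_i-a_i)$. Then $(g,a)$ occurs in every dimension $d\ge3$ with
\begin{equation}\label{eq:bound}
d\ge(3k+4)\min\{g_1,\ 2(k^2+k+1)(\beta+1)\}.
\end{equation}
\end{theorem}

For fixed $d$, the numbers $g_0,\dots,g_k$ and $f_0,\dots,f_{k-1}$ determine each other. So the next statement describes the first $k$ face numbers of $P$ and $F$ exactly.

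\begin{corollary}\label{cor:main}
Let $k\ge2$ and $d\ge14k^5\log_2n$. Let $g$ and $a$ be polynomials of degree at most $k$. There is an ASP-pair $(P,F)$ with $P\in\Pl(d,n,s)$ and
\[g_i(P)=g_i,\qquad g_i(F)=a_i\qquad(0\le i\le k)\]
if and only if $(g,a)$ is an induced pair with $g_1=n-d-1$ and $a_1=s$.
\end{corollary}

For a fixed $k$ this allows exponentially many vertices. In contrast with the simplicial case, the answer cannot be written as a list of conditions on consecutive degrees (Remark~\ref{rem:nonlocal}). Our results do not settle the problem of \cite{NPUY} in full, because we do not determine the least dimension in which a given pair occurs. The natural remaining question is this.

\begin{problem}
Does every induced pair $(g,a)$ occur in every dimension $d\ge3$ with $d\ge2\deg g$ and $d>2\deg a$?
\end{problem}

For an ASP, $g(P)$ is the toric $g$-polynomial. Hence the inequality $g(P)\ge g(F)$ contained in Theorem~\ref{thm:main} is a case of Kalai's monotonicity, proved in \cite{BM,Bra}. The balls $\partial P\setminus\{F\}$ belong to the class studied by Billera and Lee \cite{BLpairs}, whose conjectured description of the $f$-vectors of balls was disproved by Kolins \cite{Kol}. Recently Grisales G\'omez, Murai and Novik \cite{GMN} characterized the $f$-vectors of simplicial $5$- and $6$-balls and of balls with neighborly boundary. Their results do not require the boundary to be induced or the ball to be convex.

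The necessity part of Theorem~\ref{thm:main} follows Stanley's argument, applied to the double of $P$; see Section~\ref{sec:nec}. The main work is the sufficiency part, in Section~\ref{sec:suff}. There we split an induced pair into a tower of multicomplexes, one for each vertex outside $F$, and show that the tower can be chosen to change shape only logarithmically often. We then realize the whole tower by one Gale diagram, glued from Gale diagrams of cyclic polytopes. The resulting nested polytopes become the vertex figures of the vertices outside $F$ as these are added one by one.

Several ingredients have precedents. The pigeonhole step is modeled on Eisenbrand and Shmonin \cite{ES}. Our encoding of monomials by vertex sets combines features of the squeezed balls of \cite{BL,Kal} and of the polarization by position of \cite{NR,Yan}. The use of widely separated scales goes back to \cite{BL}; ours is inspired by the tropical hyperplane arrangements of \cite{DJS}.

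\section{Preliminaries}\label{sec:prelim}

We follow \cite{Zie} for polytopes and \cite{StaBook} for face rings.

\subsection{Polytopes and face rings}
For an ASP-pair $(P,F)$ of dimension $d$, the facet $F$ is simplicial, and $P'=\partial P\setminus\{F\}$ is a simplicial $(d-1)$-ball whose boundary $\partial F$ is an induced subcomplex. We have $g_i(P)=h_i(P')-h_{i-1}(P')$ for $i\le d/2$. The Dehn--Sommerville equations
\[h_i(P')-h_{d-i}(P')=h_i(\partial F)-h_{i-1}(\partial F)\]
(see \cite[Sec.~2]{NPUY}) show that $d$, $g(P)$ and $g(F)$ determine $f(P)$ and $f(F)$.

\begin{theorem}[{\cite{Sta,McM93}}]\label{thm:HL}
Let $Q\subset\R^d$ be a simplicial $d$-polytope. The quotient of the face ring $\R[\partial Q]$ by all forms $\sum_v\ell(v)x_v$, with $\ell$ an affine function on $\R^d$, has dimension $h_i(\partial Q)-h_{i-1}(\partial Q)$ in each degree $i\le\lceil d/2\rceil$.
\end{theorem}

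We describe polytopes as cross-sections of pointed cones. A subset $\sigma$ of a vector configuration $V$ is a \emph{face} of $V$ if some linear functional vanishes on $\sigma$ and is positive on $V\setminus\sigma$. Suppose that $V\subset\R^d$ is in \emph{general position}, that is, any $d$ of its vectors are independent. Then small perturbations do not change its faces, and we have the \emph{Gale criterion}: a set $\sigma$ with $|\sigma|<d$ is a face if and only if no nonzero linear dependency of $V$ is nonpositive outside $\sigma$.

\subsection{Multicomplexes}
Given an order of the variables, write each monomial as a word whose letters weakly decrease, and order the monomials of each degree lexicographically. A submulticomplex $N$ of a multicomplex $R$ is \emph{compressed in $R$} if in each degree it consists of the smallest monomials of $R$. Call $R$ \emph{Macaulay} if for every submulticomplex $N$ there is a compressed one with the same series $H$. This is the \emph{compression} of $N$. Compression clearly preserves inclusions. For a new variable $y$, let $N[y]=\{uy^e:u\in N,\ e\ge0\}$.

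\begin{theorem}[Macaulay; Shakin \cite{Sha}; Mermin and Peeva {\cite[Thms.~4.1, 5.1]{MP}}]\label{thm:mac}
The set of all monomials is Macaulay. If $N$ is compressed in a Macaulay multicomplex and $y$ is a new smallest variable, then $N[y]$ is Macaulay.
\end{theorem}

\section{A necessary condition for almost simplicial polytopes}\label{sec:nec}

\begin{theorem}\label{thm:nec}
For every ASP-pair $(P,F)$, the pair $(g(P),g(F))$ is induced.
\end{theorem}

\begin{proof}
After a projective transformation, $F\subset\R^{d-1}\times\{0\}$ and $P'$ is the graph of a concave function on $F$ that vanishes exactly on $\partial F$; see \cite[Ex.~2.18]{Zie}. The union $D$ of $P$ and its mirror image in the hyperplane of $F$ is then a simplicial polytope. Its boundary consists of two copies of $P'$ glued along $\partial F$.

Let $\Theta$ be the $d$ linear forms given by the constant function and the first $d-1$ coordinates, and let $\zeta$ be the form given by the last coordinate. No facet of $D$ is vertical, so $\Theta$ is a system of parameters for the Cohen--Macaulay rings $\R[\partial D]$ and $\R[P']$. Let $I$ be the kernel of $\R[P']\to\R[\partial F]$. As $\partial F$ is induced, $I$ is generated by the variables of the vertices outside $F$.

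Restriction to $P'$ identifies the even and odd parts of $\R[\partial D]$ under the reflection with $\R[P']$ and $I$. The forms $\Theta$ are even, so
\[\R[\partial D]/(\Theta)=B\oplus J,\qquad B=\R[P']/(\Theta),\quad J=I/\Theta I.\]
Put $\gamma_i=h_i(\partial F)-h_{i-1}(\partial F)$. Counting faces gives $h_i(\partial D)=2h_i(P')-\gamma_i$. Therefore $\dim B_i=h_i(P')$ and $\dim J_i=h_i(P')-\gamma_i$.

Let $i\le d/2$ and $A=B/\zeta B$. The form $\zeta$ is odd, and by Theorem~\ref{thm:HL} for $D$ it maps $B_{i-1}$ injectively into $J_i$. By the same theorem for $F$, the algebra $A/IA=\R[\partial F]/(\Theta)$ has dimension $\gamma_i$ in degree $i$. The exact sequence $J/\zeta B\to A\to A/IA\to0$ now gives
\[\dim A_i\le\bigl(h_i(P')-\gamma_i-h_{i-1}(P')\bigr)+\gamma_i=g_i(P).\]
Also $\dim A_i\ge\dim B_i-\dim B_{i-1}=g_i(P)$. Note that $\gamma_{d/2}=0$ when $d$ is even. So, after discarding the degrees above $d/2$, the Hilbert series of $A$ and $A/IA$ are $g(P)$ and $g(F)$.

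Write the truncated algebra as $\R[X,Y]/\mathfrak a$, where the variables $Y$ generate the image of $I$. For the reverse lexicographic term order with $Y$ last, $\operatorname{in}(\mathfrak a+(Y))=\operatorname{in}(\mathfrak a)+(Y)$ \cite[Prop.~15.12]{Eis}. The monomials outside $\operatorname{in}(\mathfrak a)$ form the required multicomplex.
\end{proof}

\section{A realization theorem for almost simplicial polytopes}\label{sec:suff}

Throughout this section $g$ and $a$ have degree at most $k$. We put $s=a_1$, $b=g_1-a_1$ and $K=k+1$.

\subsection{Towers of multicomplexes}
Take variables $x_1>\dots>x_s>y_1>\dots>y_b$, and let $\Mon_j$ be the set of monomials in $x_1,\dots,x_s,y_1,\dots,y_j$. A \emph{tower} is a sequence of finite nonempty multicomplexes $N_j\subseteq\Mon_j$, $0\le j\le b$, such that $N_j\subseteq N_{j-1}[y_j]$ for $j\ge1$. It \emph{represents} $(g,a)$ if
\begin{equation}\label{eq:tower}
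a=H(N_0),\qquad g=H(N_0)+t\sum_{j=1}^bH(N_j).
\end{equation}

\begin{lemma}\label{lem:tower}
A pair is induced if and only if it is represented by a tower.
\end{lemma}

\begin{proof}
Given a tower, let $M=N_0\sqcup y_1N_1\sqcup\dots\sqcup y_bN_b$. As $N_j\subseteq N_{j-1}\cup y_jN_j$, every $N_j$ lies in $M$. Hence $M$ is a multicomplex, and $M\cap\Mon_0=N_0$.

Conversely, let $M\subseteq\Mon_b$ be a multicomplex with $H(M)=g$ and $H(M\cap\Mon_0)=a$. For each $\alpha\in\Mon_0$, the monomials $v$ in $y_1,\dots,y_b$ with $\alpha v\in M$ form a multicomplex. Compress all of these with respect to the \emph{opposite} order $y_b>\dots>y_1$. We call this operation \emph{$Y$-compression}. It yields a multicomplex $M^*$ with the same two series. If $j\ge2$ and $y_ju\in M^*$, then $y_{j-1}u\in M^*$. So $N_0=M^*\cap\Mon_0$ and $N_j=\{u\in\Mon_j:y_ju\in M^*\}$ form a tower satisfying \eqref{eq:tower}.
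\end{proof}

\begin{remark}\label{rem:nonlocal}
Let $a=1+3t+6t^2$. The sequences $g=(1,6,10,10,10)$ and $g=(1,6,12,10,15)$ both give induced pairs. For the first, take $N_1$ to be $N_0[y_1]$ up to degree $3$, and $N_2=N_3=\{1\}$. For the second, add to $N_0$ all monomials of degree at most $4$ in $y_1,y_2,y_3$.

The sequence $(1,6,10,10,15)$ agrees with the first up to degree $3$ and with the second from degree $3$ on, but it does not give an induced pair. Indeed, if $N_j$ contains $r_j$ variables, then $r_1+r_2+r_3=4$ and $\sum_{j\ge1}\binom{r_j+1}2\ge10$. Since $r_j\le r_{j-1}+1$, this forces $(r_1,r_2,r_3)=(4,0,0)$. But $N_0[y_1]$ has only $10$ monomials of degree $3$.
\end{remark}

For a tower, let the \emph{threshold} $\theta_{j,i}$ be the largest monomial of degree $i$ in $N_j$, or $-\infty$ if there is none. An index $j\in\{1,\dots,b\}$ is a \emph{break} if $j=1$ or if $\theta_{j,i}\ne\theta_{j-1,i}$ for some $i$.

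\begin{proposition}\label{prop:breaks}
Every induced pair is represented by a tower with at most $2\beta+1$ breaks in which $N_0$ is compressed in $\Mon_0$ and $N_j$ is compressed in $N_{j-1}[y_j]$ for all $j\ge1$.
\end{proposition}

\begin{proof}
Choose a representing tower for which $(|N_1|,\dots,|N_b|)$ is lexicographically largest.

We first make it compressed without changing any $H(N_j)$. Suppose that $N_0,\dots,N_{j-1}$ are compressed. By Theorem~\ref{thm:mac}, $R=N_{j-1}[y_j]$ is Macaulay; for $j=0$ take $R=\Mon_0$. For $l\ge j$ and a monomial $v$ in $y_{j+1},\dots,y_l$, the slice $\{u\in\Mon_j:uv\in N_l\}$ is a submulticomplex of $R$. Replace every slice by its compression in $R$. The conditions that $N_l$ be a multicomplex and that $N_{l+1}\subseteq N_l[y_{l+1}]$ are inclusions between slices, so they persist. Now $N_j$ is compressed too, and we continue with $j+1$.

Next, let $1\le j<b$ and $u\in N_{j+1}$, and let $u'$ be obtained from $u$ by substituting $y_j$ for $y_{j+1}$. We claim that $u'\in N_j$. Otherwise the multicomplex $M$ of the tower contains $y_{j+1}u$ but not $y_ju'$. These two monomials have the same degree and the same $x$-part. So $Y$-compression increases $|M\cap\Mon_j|$, and it decreases none of the numbers $|M\cap\Mon_l|=|N_0|+\dots+|N_l|$. This contradicts the choice of the tower and proves the claim. As $u\le u'$, we get $\theta_{j+1,i}\le\theta_{j,i}$ for all $i$. Consequently $j+1$ can be a break only if $N_j\not\subseteq N_{j+1}$.

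Suppose that more than $2\beta$ indices $1\le j<b$ satisfy $N_j\not\subseteq N_{j+1}$. Take a set $J$ of more than $\beta$ of them, all of the same parity. For $S\subseteq J$, the polynomial $\sum_{j\in S}H(N_j\setminus N_{j+1})$ has no constant term, and its coefficient of $t^{i-1}$ lies between $0$ and $g_i-a_i$. There are at most $2^\beta$ such polynomials. Hence two disjoint nonempty sets $S,S'\subseteq J$ give the same one. We may assume $\min S<\min S'$.

Replace $N_{j+1}$ by $N_j\cup N_{j+1}$ for $j\in S$, and $N_j$ by $N_j\cap N_{j+1}$ for $j\in S'$. The inclusion $N_{j+1}\subseteq N_j[y_{j+1}]$ still holds for $j\in S\cup S'$, where by parity only one of the two multicomplexes has changed. It also holds for the other $j$, where $N_j$ has not shrunk and $N_{j+1}$ has not grown. The new tower represents the same pair, and its first changed member has grown. This is a contradiction.
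\end{proof}

Fix a tower as in Proposition~\ref{prop:breaks}. Cut the ordered list of variables before $y_j$ for each break $j$, and on both sides of each variable that divides a threshold. This produces \emph{blocks} $Z_1,\dots,Z_\mu$, listed starting from the largest variables. If there are $q$ breaks, then at most $(q+1)\binom{k+1}2$ variables divide a threshold. Thus
\begin{equation}\label{eq:mu}
\mu\le\min\{g_1,\ (q+1)(k^2+k+1)\}\le\min\{g_1,\ 2(k^2+k+1)(\beta+1)\}.
\end{equation}

A \emph{type of length $h$} is an integer sequence $\nu=(\nu_1,\dots,\nu_h)$ with $0=\nu_0\le\nu_1\le\dots\le\nu_h$. Its \emph{degree} is $\nu_h$. A monomial in $Z_1\cup\dots\cup Z_h$ has type $\nu$ if it has degree $\nu_e-\nu_{e-1}$ in $Z_e$ for each $e$. Let $h(j)$ be the number of blocks that meet $\Mon_j$.

\begin{lemma}\label{lem:types}
There are sets $\T_e$ of types of length $e$, for $1\le e\le\mu$, with the following properties. Call a type $\nu$ \emph{bad} if $(\nu_1,\dots,\nu_e)\in\T_e$ for some $e$.
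\begin{enumerate}[(i)]
\item A monomial of $\Mon_j$ lies outside $N_j$ if and only if its type of length $h(j)$ is bad.
\item Let $\nu\in\T_e$, and let $\nu'$ be a type of length $e$ with $\nu'_e\ge\nu_e$ and $(\nu'_1,\dots,\nu'_{e-1})\ge(\nu_1,\dots,\nu_{e-1})$ lexicographically. Then $\nu'\in\T_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda_j=\{u\in\Mon_j:u>\theta_{j,\deg u}\}$. The first $i$ letters of $\theta_{j,i+1}$ form a monomial of $N_j$, which is at most $\theta_{j,i}$. Hence $\Lambda_j$ is closed under taking multiples in $\Mon_j$. Since the tower is compressed, $u\in\Mon_j$ lies outside $N_j$ if and only if, for some $l\le j$, its largest divisor in $\Mon_l$ belongs to $\Lambda_l$.

If $Z_1\cup\dots\cup Z_e$ is the set of variables of some $\Mon_l$, let $\T_e$ be the set of types of the monomials in $\Lambda_l$. Otherwise let $\T_e=\emptyset$. A threshold involves only blocks of size one. So a monomial exceeds a threshold of the same degree exactly when its type is lexicographically larger. Moreover, the thresholds do not change while $y_j$ runs through a block. This gives (i). For (ii), the type with entries $\min(\nu'_h,\nu_e)$ has degree $\nu_e$ and is lexicographically at least $\nu$. It therefore lies in $\T_e$, and $\nu'$ is the type of a multiple.
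\end{proof}

In particular, every type of length $h(j)$ and degree $K$ is bad.

\subsection{The Gale diagram of one block}
Fix $m\ge1$. Call the integers $1,\dots,2K$ \emph{gates} and the integers $2K+1,\dots,2K+m$ \emph{beads}. The gates $2l-1$ and $2l$ have \emph{level} $l$. For $0\le l<l'\le K$, consider the ordered set
\[W(l,l')=\{2l+2,\dots,2l'\}\cup\{2K+1,\dots,2K+m-1\}.\]
Its $2(l'-l)+m-2$ elements alternate in parity, starting with an even one. An \emph{$(l,l')$-pattern} is a set of $l'-l$ elements of $W(l,l')$, no two of them consecutive in $W(l,l')$. The only $(l,l)$-pattern is the empty set. Note that \emph{no pattern contains the last bead}.

\begin{lemma}\label{lem:pattern}
Let $0\le l\le l'\le K$.
\begin{enumerate}[(i)]
\item If $l<l'$, then every $(l,l')$-pattern contains an $(l+1,l')$-pattern and an $(l,l'-1)$-pattern.
\item Let $\sigma$ contain each gate and bead independently with probability $t$. If $l'<K$, then $l'$ is the largest index for which $\sigma$ contains an $(l,l')$-pattern with probability $\binom{m+l'-l-1}{l'-l}t^{l'-l}(1-t)^m$.
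\item If $\varphi\ne0$ is a polynomial with $\deg\varphi<m$ and $\varphi(0)\ge0$, then the set $\{z:(-1)^z\varphi(z)>0\}$ contains an $(l,l')$-pattern.
\item For each $(l,l')$-pattern $\sigma$ there is a polynomial $\varphi$ with $\deg\varphi<m$ and $\varphi(0)>0$ such that $(-1)^z\varphi(z)<0$ for every $z\notin\sigma$ that is a bead or a gate of level in $(l,l']$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $l'-l\ge2$. For the first claim, drop the smallest element. For the second, drop the element in $\{2l'-1,2l'\}$ if there is one. If there is none, drop $2K+1$ if it is present, and any element otherwise.

(ii) Scan $W(l,l')$ from the left. An element of $\sigma$ counts as a success, and the next element is skipped. An element outside $\sigma$ counts as a failure. Then $\sigma$ contains an $(l,l')$-pattern if and only if $l'-l$ successes occur before the $m$th failure. By (i) these events decrease as $l'$ grows. So the required probability is that of exactly $l'-l$ successes before the $m$th failure in a sequence of Bernoulli trials.

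(iii) Otherwise the scan of this set produces $m$ failures $z_1<\dots<z_m$. Each success uses up two elements, so $z_i\equiv i-1\pmod 2$ and $(-1)^{i-1}\varphi(z_i)\le0$. These values are not all zero. Lagrange interpolation gives $\varphi(0)=\sum_i\varphi(z_i)\prod_{r\ne i}z_r/(z_r-z_i)<0$, a contradiction.

(iv) Consider the sequence $0,2l+1,\dots,2l',2K+1,\dots,2K+m$, which alternates in parity. Mark each element of $\{0\}\cup\sigma$ together with its successor. These pairs are disjoint, and $m-1$ elements remain unmarked. Let $\varphi$ have degree $m-1$, vanish at the unmarked elements, and satisfy $\varphi(0)>0$. The signs of $(-1)^z\varphi(z)$ alternate along the marked elements, so they are positive exactly on $\{0\}\cup\sigma$. By interpolation, a small perturbation of $\varphi$ makes them negative at the unmarked elements.
\end{proof}

\subsection{Realizing a tower by nested polytopes}

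\begin{proposition}\label{prop:nested}
Let $\mu\ge1$ and $d\ge(3K+1)\mu$. There is a configuration $V_0\cup\{v_1,\dots,v_b\}$ in general position in $\R^d$, with $|V_0|=d+s$, such that each $V_j=V_0\cup\{v_1,\dots,v_j\}$ generates the cone over a simplicial $(d-1)$-polytope $L_j$, and
\begin{enumerate}[(a)]
\item $G(L_j)\equiv H(N_j)\pmod{t^{K+1}}$;
\item if $j\ge1$ and $\sigma$ is a face of $V_j$ with $|\sigma|<K$, then $\sigma\cup\{v_j\}$ is a face of $V_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The index set.} Give each block $Z_h$ its own $2K$ gates, its own $|Z_h|$ beads, and $K+1$ further elements called \emph{anchors}. The beads, in increasing order, correspond to the variables of $Z_h$ in decreasing order. Add \emph{spare} elements until exactly $d$ elements are not beads. Let $E_j$ consist of these $d$ elements and the beads of the variables of $\Mon_j$.

When working in $E_j$, we form the patterns of a block with $m$ equal to the number of its beads in $E_j$. An \emph{obstacle} in $E_j$ is a set $\sigma_1\cup\dots\cup\sigma_{h(j)}$, where $\sigma_h$ is a $(\nu_{h-1},\nu_h)$-pattern in block $h$ and $\nu$ is a bad type of degree at most $K$. We will arrange that a set of at most $K$ elements is a face exactly when it contains no obstacle.

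\smallskip\noindent\emph{The dependencies.} Put $w_h=4\mu(K+1)^{\mu-h}$. The \emph{cost} of a type $\nu$ of length $h$ and degree at most $K$ is $\sum_{e<h}w_e\nu_e$. Costs are multiples of $4\mu$, and they order the sequences $(\nu_1,\dots,\nu_{h-1})$ lexicographically. For $1\le l\le K$, let $c_{h,l}$ be the least cost of a type of degree $l-1$ in $\T_h$, or $\infty$ if there is none. By Lemma~\ref{lem:types}(ii),
\begin{equation}\label{eq:gap}
\text{a type of length $h$ and degree $l-1$ outside $\T_h$ has cost at most $c_{h,l}-4\mu$.}
\end{equation}

Let $\Omega$ be a large real number. Take polynomials $\varphi_1,\dots,\varphi_\mu$ with $\deg\varphi_h<|Z_h|$. Put $p_h=\varphi_h(0)$, $p_0=p_{\mu+1}=0$, and
\begin{equation}\label{eq:D}
D_{h,l}=\Omega^{-w_{h-1}(l-1)-2}\,p_{h-1}+\Omega^{w_h(l-1)+1/2}\,p_{h+1}+\Omega^{1-c_{h,l}}\,p_1.
\end{equation}
Define $\delta\in\R^{E_b}$ to be $0$ on the spare elements, and on block $h$ by
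\[\delta(z)=\begin{cases}
(-1)^z\varphi_h(z)&\text{if $z$ is a bead},\\
(-1)^z\varphi_h(z)-D_{h,l}&\text{if $z$ is a gate of level $l$},\\
-p_h&\text{if $z$ is an anchor}.
\end{cases}\]
These vectors form a linear space $U$, which projects isomorphically onto the bead coordinates.

Let $U_j$ be the subspace of vectors supported on $E_j$. On $U_j$ we have $\varphi_h=0$ for $h>h(j)$. If $m$ beads of block $h\le h(j)$ lie in $E_j$, then $\varphi_h$ vanishes at the other beads. So it is an arbitrary polynomial of degree less than $m$, multiplied by a fixed factor that is positive on $[0,2K+m]$. Hence parts (iii) and (iv) of Lemma~\ref{lem:pattern} apply to it. We claim that the following hold for all $j$ when $\Omega$ is large.
\begin{enumerate}[(C1)]
\item The positive support of every nonzero $\delta\in U_j$ contains an obstacle or has more than $K$ elements.
\item For every obstacle $\sigma$ in $E_j$ there is $\delta\in U_j$ with $p_1>0$ that is nonpositive on $E_j\setminus\sigma$ and negative on the beads in $E_j\setminus\sigma$.
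\end{enumerate}

\smallskip\noindent\emph{Proof of (C1).} If some $p_h<0$, then $\delta$ is positive on $K+1$ anchors. If all $p_h=0$, then all $D_{h,l}$ vanish. In this case Lemma~\ref{lem:pattern}(iii), applied to a nonzero $\varphi_h$, gives a $(0,K)$-pattern in the positive support, and this is an obstacle. So assume that the $p_h$ are nonnegative and not all zero.

Define a type $\nu$ of length $h(j)$ recursively: $\nu_h$ is the least integer $r\in[\nu_{h-1},K]$ such that
\[r=K\qquad\text{or}\qquad p_h\le\Omega^{w_hr+1}p_{h+1}.\]
For the last $h$ with $p_h>0$ we get $\nu_h=K$, so $\nu$ is bad. Let $\nu\wedge l$ be the type with entries $\min(\nu_h,l)$, and let $\kappa$ be least such that $\nu\wedge\kappa$ is bad.

Suppose that $\nu_{h-1}<l\le\min(\nu_h,\kappa)$. We bound the three terms of \eqref{eq:D}. For every $e<h$ we have $\nu_e<K$, and hence
\begin{equation}\label{eq:chain}
p_e\le\Omega^{w_e\nu_e+1}p_{e+1}.
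\end{equation}
Taking $e=h-1$ shows that the first term is at most $\Omega^{-1}p_h$. By the minimality of $\nu_h$ we have $p_h>\Omega^{w_h(l-1)+1}p_{h+1}$. So $p_h>0$, and the second term is less than $\Omega^{-1/2}p_h$. Finally, $\nu\wedge(l-1)$ is not bad, so $(\nu_1,\dots,\nu_{h-1},l-1)\notin\T_h$. From \eqref{eq:gap} and \eqref{eq:chain} we get $p_1\le\Omega^{c_{h,l}-4\mu+h-1}p_h$ when $c_{h,l}$ is finite, so the third term is at most $\Omega^{-3\mu}p_h$. Altogether $D_{h,l}\le3\Omega^{-1/2}p_h$.

The polynomials $\varphi_h$ of norm one with $\varphi_h(0)\ge0$ form a compact set. Hence there is $\eta>0$, independent of $\Omega$, such that the pattern in Lemma~\ref{lem:pattern}(iii) can always be chosen with $(-1)^z\varphi_h(z)\ge\eta p_h$ at each of its elements. Once $3\Omega^{-1/2}<\eta$, the positive support of $\delta$ therefore contains an obstacle of type $\nu\wedge\kappa$.

\smallskip\noindent\emph{Proof of (C2).} Let $\sigma=\bigcup\sigma_h$ have type $\nu$, with $(\nu_1,\dots,\nu_e)\in\T_e$. Choose $\varphi_h$ by Lemma~\ref{lem:pattern}(iv), for the pattern $\sigma_h$ if $h\le e$, and for the empty pattern if $e<h\le h(j)$. Rescale these polynomials by positive numbers so that
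\[p_h=\Omega^{w_h\nu_h}p_{h+1}\quad(h<e),\qquad p_h=\Omega^{w_hK}p_{h+1}\quad(e\le h<h(j)).\]
On the gates we have $|\varphi_h(z)|\le Cp_h$, with $C$ independent of $\Omega$. All $p_h$ and $D_{h,l}$ are nonnegative. So the required signs are immediate, except at the following gates of level $l$ in a block $h\le h(j)$.
\begin{itemize}
\item If $h>e$, or if $h\le e$ and $l\le\nu_{h-1}$, then the first term of \eqref{eq:D} is at least $\Omega^{w_{h-1}-2}p_h\ge\Omega^2p_h$.
\item If $h<e$ and $l>\nu_h$, then the second term is at least $\Omega^{1/2}p_h$.
\item If $h=e$ and $l>\nu_e$, then $(\nu_1,\dots,\nu_{e-1},l-1)\in\T_e$. So $p_1\ge\Omega^{c_{e,l}}p_e$, and the third term is at least $\Omega p_e$.
\end{itemize}
In each case $\delta(z)<0$ once $\Omega^{1/2}>C$.

\smallskip\noindent\emph{The configuration.} Fix such an $\Omega$. By compactness of the unit sphere, (C1) survives small perturbations of the spaces $U_j$. Subtract $\varepsilon p_1$ from every coordinate of $\delta$ that is not a bead, for a small $\varepsilon>0$. Then (C1) still holds, and the vector in (C2) becomes negative on all of $E_j\setminus\sigma$. In this strict form, (C2) also survives small perturbations.

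Assign the unit vectors of $\R^d$ to the elements that are not beads. There are unique vectors for the beads that make $U$ the space of linear dependencies. Perturb all the vectors slightly into general position. Let $V_j$ be the part indexed by $E_j$, and let $v_j$ be the vector of the bead of $y_j$. By (C1), (C2) and the Gale criterion, a set of at most $K$ elements is a face of $V_j$ if and only if it contains no obstacle.

Obstacles are nonempty because $1\in N_j$. So $\emptyset$ is a face, which means that $V_j$ generates a pointed cone. Its cross-section $L_j$ is simplicial by general position. The element $v_j$ is the last bead of its block in $E_j$, so it lies in no obstacle. This proves (b).

\smallskip\noindent\emph{The face numbers.} Let $\sigma$ contain each element of $E_j$ independently with probability $t$. Since $|E_j|=d+s+j$, the probability that $\sigma$ is a proper face is $(1-t)^{s+j}G(L_j)$. Modulo $t^{K+1}$, this polynomial equals the probability that $\sigma$ contains no obstacle.

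Define a type $\nu(\sigma)$ of length $h(j)$ greedily: $\nu_h$ is the largest $l'\le K$ such that $\sigma$ contains a $(\nu_{h-1},l')$-pattern in block $h$. If $\nu(\sigma)$ is bad, then $\sigma$ contains an obstacle. Conversely, suppose that $\sigma$ contains an obstacle of type $\nu'$. By Lemma~\ref{lem:pattern}(i) and induction, $\nu_h\ge\nu'_h$ for all $h$. Then $\nu(\sigma)$ is bad by Lemma~\ref{lem:types}(ii).

A type $\nu$ that is not bad has degree less than $K$. The blocks are independent, so Lemma~\ref{lem:pattern}(ii) gives
\[\Pr[\nu(\sigma)=\nu]=(1-t)^{s+j}\sum_{u\in\Mon_j\text{ of type }\nu}t^{\deg u}.\]
By Lemma~\ref{lem:types}(i), the sum over all such $\nu$ is $(1-t)^{s+j}H(N_j)$. This proves (a).
\end{proof}

\subsection{Assembling the almost simplicial polytope}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Theorem~\ref{thm:nec}. Let $(g,a)$ be an induced pair, and let $d\ge3$ satisfy \eqref{eq:bound}. If $g_1=0$, take a simplex. Otherwise $\mu\ge1$, and $d\ge(3K+1)\mu$ by \eqref{eq:mu}, so Proposition~\ref{prop:nested} applies.

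Regard $\R^d$ as $\R^d\times\{0\}\subset\R^{d+1}$. Put $q_0=(0,\dots,0,1)$ and $q_j=q_{j-1}-\varepsilon_jv_j$, where $\varepsilon_1\gg\varepsilon_2\gg\dots>0$ are chosen in turn. The configuration $V_0\cup\{q_0,\dots,q_j\}$ generates the cone over a $d$-polytope $P_j$, which has $F=L_0$ as a facet. The polytope $P_0$ is a pyramid over $F$. It is therefore an ASP, and $G(P_0)\equiv G(F)\pmod{t^{K+1}}$.

Projection to $\R^d$ along $q_j$ fixes $V_0$ and sends $q_{i-1}$ to $\varepsilon_iv_i+\dots+\varepsilon_jv_j$ for $1\le i\le j$. After rescaling, the image is a small perturbation $V_j'$ of $V_j$. Hence the faces of $P_j$ that contain $q_j$ correspond to the faces of $L_j$, and the proper ones are simplices. A face of $P_j$ that does not contain $q_j$ is a face of $P_{j-1}$. By induction, $(P_j,F)$ is an ASP-pair.

We claim that every face $\sigma$ of $P_{j-1}$ with at most $K$ vertices remains a face of $P_j$. If $q_{j-1}\notin\sigma$, this holds because $q_j$ is close to $q_{j-1}$. Otherwise $\sigma$ corresponds to a face $\rho$ of $V'_{j-1}$ with $|\rho|<K$. It suffices to find a functional on $\R^d$ that defines $\rho$ in $V'_{j-1}$ and is negative on $v_j$. Indeed, its extension vanishing on $q_{j-1}$ is then positive on $q_j$.

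Take any functional that defines $\rho$. If it is not negative on $v_j$, then $\rho$ or $\rho\cup\{v_j\}$ is a face of $V'_{j-1}\cup\{v_j\}$. This configuration is a small perturbation of $V_j$, so by Proposition~\ref{prop:nested}(b) the set $\rho\cup\{v_j\}$ is a face in either case. It is linearly independent, so a functional that defines it can be perturbed to be negative on $v_j$ while still vanishing on $\rho$. This proves the claim.

Thus $f_{i-1}(P_j)=f_{i-1}(P_{j-1})+f_{i-2}(L_j)$ for $1\le i\le K$. Equivalently, $G(P_j)\equiv G(P_{j-1})+tG(L_j)\pmod{t^{K+1}}$. For $P=P_b$, Proposition~\ref{prop:nested}(a) and \eqref{eq:tower} give
\[G(F)\equiv a,\qquad G(P)\equiv H(N_0)+t\sum_{j=1}^bH(N_j)=g\pmod{t^{k+2}}.\]
Since $k+1\le(d-1)/2$, it follows that $g_{k+1}(P)=g_{k+1}(F)=0$. By Theorem~\ref{thm:nec}, both $g(P)$ and $g(F)$ count the monomials of multicomplexes, so all their higher coefficients vanish as well. Hence $g(P)=g$ and $g(F)=a$.
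\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We have $g_1(P)=n-d-1$ and $g_1(F)=s$, and the truncation of an induced pair to degrees at most $k$ is induced. This gives necessity. Conversely, $1+g_i-a_i\le1+g_1^i\le n^i$, so $\beta+1\le\binom{k+1}2\log_2n$. The right side of \eqref{eq:bound} is then at most $(3k+4)(k^2+k+1)k(k+1)\log_2n$, which is at most $14k^5\log_2n$ for $k\ge2$.
\end{proof}

\end{document}
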